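\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Solvable groups can be very colourful]{Solvable groups can be very colourful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $k$ random elements of a group of order $N$ and form their Cayley graph. For cyclic groups and small $k$ this graph is $3$-colourable, because random runners are lonely. Alon suggested that three colours should suffice for every solvable group as long as $k\leqslant 0.01\log N$. We disprove this and find the correct order of magnitude for the fractional chromatic number. In derived length $\ell$, the number of random generators that makes it large is always at least of the order of the $\ell$-fold iterated logarithm of $N$, and this order is attained. The main step is a version of the Alon--Roichman theorem in which $\log N$ is replaced by a count of characters of abelian sections. It also shows that random generators of suitable solvable groups give expanders of nearly constant degree.
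\end{abstract}

\maketitle

\section{Introduction}

Let $k$ runners with integer speeds $d_1,\ldots,d_k$ leave the point $0$ of the circle $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ together. Imagine that at some time $t$ each of them is at distance at least $1/3$ from the start. Cut the circle into three equal arcs and give an integer $x$ the colour of the arc containing $tx$. Then two integers whose difference is one of the speeds never get the same colour. The Lonely Runner Conjecture of Wills \cite{Wills} and Cusick \cite{Cusick} promises only the distance $1/(k+1)$ (see the survey \cite{PS}). However, Czerwi\'nski \cite{Cz} proved that a fixed number of \emph{random} runners reach the distance $1/2-\varepsilon$ with probability tending to one, and so three colours are typically enough. One would like to know how far this phenomenon extends beyond the integers.

Let $G$ be a group of order $N$ and let $S=(s_1,\ldots,s_k)$ consist of independent, uniformly random elements of $G$. In the \emph{random Cayley graph}, two distinct elements of $G$ are adjacent if they have the form $x$ and $xs_i$. We write $\chi(G,k)$ for its chromatic number and $\chi_f(G,k)$ for its fractional chromatic number. The graph is vertex-transitive, so $\chi_f(G,k)$ is $N$ divided by the size of a largest independent set. In particular $\chi_f\leqslant\chi$. The following statement was put forward as plausible by Alon in the last section of \cite{Alon}.

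\begin{conjecture}\label{conj}
If $G$ is a solvable group of order $N$ and $k\leqslant 0.01\log N$, then $\chi(G,k)\leqslant 3$ with probability tending to $1$ as $N\to\infty$.
\end{conjecture}

The order $\log N$ cannot be exceeded: by the theorem of Alon and Roichman \cite{AR}, the chromatic number is large in every group once $k/\log N$ is large. Alon \cite{Alon} showed that three colours suffice in $\mathbb{Z}_p$ for $k\leqslant 0.99\log_3p$, and in every abelian group for $k\leqslant\frac14\log\log N$. Recently Tung \cite{Tung} settled the abelian case of the conjecture, with $k=\frac1{64}\log N$, and left the solvable case open. Another generalization of Czerwi\'nski's theorem, to shifted runners, was given by Beck and Everett \cite{BE}.

Write $\log_{(\ell)}$ for the natural logarithm iterated $\ell$ times. Lubotzky and Weiss \cite{LW} proved that a solvable group of derived length $\ell$ needs a number of generators of order at least $\log_{(\ell)}N$ to be an expander. Meshulam and Wigderson \cite{MW}, building on work of Alon, Lubotzky and Wigderson \cite{ALW}, constructed solvable expanders that come close to this bound. Their generating sets are specially built, and the construction does not tell us what independent random generators do.

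We show that Conjecture \ref{conj} is false, and that the iterated logarithm is the right replacement for $\log N$. Throughout the paper we put
\begin{equation*}
c_\ell=8^{-\ell-2}.
\end{equation*}

\begin{theorem}\label{main}
Let $\ell$ be a fixed positive integer.
\begin{enumerate}
\item[(i)] If $G$ is any solvable group of order $N$ and derived length at most $\ell$, and $1\leqslant k\leqslant\frac1{10}\log_{(\ell)}N$, then $\chi_f(G,k)\leqslant 72$ with probability tending to $1$ as $N\to\infty$.
\item[(ii)] There is a sequence of solvable groups $G$ of derived length at most $\ell$ and order $N\to\infty$ such that, for any $k\leqslant\sqrt N$,
\begin{equation*}
\chi(G,k)\geqslant\chi_f(G,k)\geqslant\frac18\left(\frac{k}{\log_{(\ell)}N}\right)^{c_\ell}
\end{equation*}
with probability tending to $1$.
\end{enumerate}
\end{theorem}

Thus, already for metabelian groups, the chromatic number can grow as soon as $k$ is much larger than $\log\log N$. At the value of $k$ in Conjecture \ref{conj} it can exceed a fixed power of $\log N$. We have not tried to optimize the constants.

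Part (i) is a lonely runner argument carried out on an abelian section of $G$. Part (ii) is spectral, and rests on Theorem \ref{gap} below, which applies to every finite solvable group. Both parts are proved in Section 2. Section 3 contains consequences for nilpotent groups and for expanders, and says what we cannot prove.

\section{Proof of the main result}

We write $\E_x$ for the uniform average over a finite group, and take norms and inner products of functions with respect to this average. For a tuple $S=(s_1,\ldots,s_k)$ in $G$ define
\begin{equation*}
(A_Sf)(x)=\frac1k\sum_{i=1}^kf(xs_i),
\end{equation*}
and let $\lambda(G,S)$ be the norm of $A_S$ on the functions with mean zero. If $H$ is a quotient of $G$, then $\lambda(H,S)$ refers to the image of $S$ in $H$.

Let $V$ be an abelian normal subgroup of $G$ and let $H=G/V$. For a character $\psi$ of $V$ and $x\in G$ put $\psi^x(v)=\psi(xvx^{-1})$, and let
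\begin{equation*}
W_\psi=\{f:G\to\mathbb{C}\ :\ f(vx)=\psi(v)f(x)\text{ for all }v\in V,\ x\in G\}.
\end{equation*}
Characters $\psi_1,\ldots,\psi_r$ are \emph{dissociated} if the only trivial product $\prod\psi_i^{e_i}$ with $e_i\in\{-1,0,1\}$ is the one with all $e_i=0$. For $\psi\neq1$, let $\rho(\psi)\geqslant1$ be the size of a largest dissociated subset of the orbit $\{\psi^x:x\in G\}$. We need three standard facts.

\begin{description}
\item[(F1)] If no $s_i$ is the identity, then every independent set $I$ has density $\alpha\leqslant\lambda(G,S)$. Indeed, $0=\langle A_S1_I,1_I\rangle\geqslant\alpha^2-\lambda(G,S)\alpha$.

\item[(F2)] The space $L^2(G)$ is the orthogonal sum of the spaces $W_\psi$, and each of them is invariant under right translations. The space $W_1$ is $L^2(H)$. If $f\in W_\psi$, then $|f|\in W_1$.

\item[(F3)] (Rudin's inequality \cite{Rudin}.) If $\psi_1,\ldots,\psi_r$ are dissociated and $z_i\in\mathbb{C}$, then
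\begin{equation*}
\E_v\exp\Big(\re\sum_i z_i\psi_i(v)\Big)\leqslant\exp\Big(\frac12\sum_i|z_i|^2\Big).
\end{equation*}
To see this, use $e^{ay}\leqslant\cosh a+y\sinh a$ for $|y|\leqslant1$ in each factor and expand the product.
\end{description}

The plan is to pass from $H$ to $G$ by bounding $A_S$ on every $W_\psi$. The dimension of $W_\psi$ is $|H|$, and this may be huge compared with the amount of randomness available. So we cannot take a union bound over all vectors. Instead we show that a batch of generators is small outside a subspace of bounded dimension, and that any other batch is very likely to be small on that subspace.

\begin{lemma}\label{subg}
Let $\psi\neq1$, and let $\varphi:G\to\mathbb{C}$ satisfy $|\varphi|\leqslant B$. Then for every real $y$,
\begin{equation*}
\E_v\exp\big(y\re\E_x\varphi(x)\psi^x(v)\big)\leqslant\exp\Big(\frac{y^2B^2}{2\rho(\psi)}\Big).
\end{equation*}
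\end{lemma}

\begin{proof}
Put $r=\rho(\psi)$ and choose $x_1,\ldots,x_r$ so that the characters $\psi^{x_i}$ are dissociated. For each $g\in G$ the characters $\psi^{x_ig}$ are dissociated too, since $\psi^{x_ig}(v)=\psi^{x_i}(gvg^{-1})$. Now
\begin{equation*}
\E_x\varphi(x)\psi^x(v)=\E_g\,\frac1r\sum_{i=1}^r\varphi(x_ig)\psi^{x_ig}(v).
\end{equation*}
Apply Jensen's inequality to the average over $g$, and then (F3) for each fixed $g$.
\end{proof}

The next lemma is deterministic. Squaring a vector-valued function to remove its phases is a device familiar from work on unique games on expanders \cite{AKKSTV}.

\begin{lemma}\label{few}
Let $\delta>0$ and $\lambda(H,S)\leqslant\delta$. Then for every $\psi$, the restriction of $A_S$ to $W_\psi$ has at most $\delta^{-2}$ singular values larger than $\sqrt{2\delta}$.
\end{lemma}

\begin{proof}
Suppose there are $m\geqslant1$ of them. Take orthonormal systems $f_1,\ldots,f_m$ and $g_1,\ldots,g_m$ in $W_\psi$ with $\langle A_Sf_i,g_i\rangle>\sqrt{2\delta}$. Regard $f=(f_i)$ and $g=(g_i)$ as maps from $G$ to $\mathbb{C}^m$, so that $\E|f|^2=\E|g|^2=m$. With $s$ running over $S$, we have
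\begin{equation}\label{e1}
m\sqrt{2\delta}\leqslant\E_{x,s}\,|\langle f(xs),g(x)\rangle|.
\end{equation}
Define the matrices
\begin{equation*}
\Phi(x)=\frac{f(x)f(x)^*}{|f(x)|},\qquad\Psi(x)=\frac{g(x)g(x)^*}{|g(x)|},
\end{equation*}
taking them to be zero where the denominator vanishes. Both are constant on cosets of $V$. In the Hilbert--Schmidt inner product they have mean square norm $m$, and
\begin{equation*}
\langle\Phi(y),\Psi(x)\rangle\,|f(y)|\,|g(x)|=|\langle f(y),g(x)\rangle|^2.
\end{equation*}
We have $\E_{x,s}|f(xs)||g(x)|\leqslant m$. Hence \eqref{e1} and the Cauchy--Schwarz inequality give
\begin{equation*}
2\delta m^2\leqslant m\,\E_{x,s}\langle\Phi(xs),\Psi(x)\rangle\leqslant m\big(\langle\E\Phi,\E\Psi\rangle+\delta m\big).
\end{equation*}
The last step applies $\lambda(H,S)\leqslant\delta$ to each matrix entry. On the other hand, orthonormality gives
\begin{equation*}
\langle\E\Phi,\E\Psi\rangle\leqslant\E_{x,y}|\langle f(y),g(x)\rangle|\leqslant\big(\E_{x,y}|\langle f(y),g(x)\rangle|^2\big)^{1/2}=\sqrt m.
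\end{equation*}
Therefore $\delta m\leqslant\sqrt m$, as required.
\end{proof}

\begin{lemma}\label{kill}
Let $0<\delta\leqslant1$ and $q\geqslant1/\delta$. Fix $r_1,\ldots,r_q\in G$ with $\lambda(H,(r_j))\leqslant\delta$, and let $S=(v_jr_j)_{j\leqslant q}$, where the $v_j$ are independent and uniform in $V$. If $\psi\neq1$ and $u\in W_\psi$ is a fixed unit vector, then
\begin{equation*}
\PP\big(\|A_Su\|>4\sqrt\delta\,\big)\leqslant\exp\big(-\tfrac12\delta^4q\rho(\psi)\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $u=u'+u''$, where $u'$ is the part of $u$ on which $|u|\leqslant\delta^{-1/2}$. By (F2), both summands lie in $W_\psi$. The function $|u''|$ lives on $H$ and has mean at most $\sqrt\delta$. So, whatever the $v_j$ are,
\begin{equation*}
\|A_Su''\|\leqslant\big\|A_S|u''|\big\|\leqslant\sqrt\delta+\delta\leqslant2\sqrt\delta.
\end{equation*}

Next put
\begin{equation*}
u_j(x)=u'(xv_jr_j)=\psi^x(v_j)\,u'(xr_j),\qquad Z_j=u_1+\cdots+u_j,
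\end{equation*}
with $Z_0=0$. Then $\|Z_q\|^2\leqslant q+2\sum_j\xi_j$, where
\begin{equation*}
\xi_j=\re\langle u_j,Z_{j-1}\rangle=\re\E_x\varphi_j(x)\psi^x(v_j),\qquad\varphi_j(x)=u'(xr_j)\overline{Z_{j-1}(x)}.
\end{equation*}
The function $\varphi_j$ depends only on $v_1,\ldots,v_{j-1}$, and $|\varphi_j|\leqslant q/\delta$. We apply Lemma \ref{subg} conditionally, for $j=q,q-1,\ldots,1$ in turn, and get
\begin{equation*}
\E\exp\Big(y\sum_j\xi_j\Big)\leqslant\exp\Big(\frac{y^2q^3}{2\delta^2\rho(\psi)}\Big).
\end{equation*}
Take $y=\delta^3\rho(\psi)/q$. Markov's inequality shows that $\sum_j\xi_j>\delta q^2$ has probability at most $\exp(-\frac12\delta^4q\rho(\psi))$. Outside this event,
\begin{equation*}
\|A_Su'\|^2=q^{-2}\|Z_q\|^2\leqslant\frac1q+2\delta\leqslant3\delta.
\end{equation*}
Since $2+\sqrt3<4$, the lemma follows.
\end{proof}

We can now prove the spectral estimate behind part (ii). The idea of counting characters according to the dimension of their orbits comes from \cite{ALW,MW}. There it is used to find a few orbits that expand a module; here it is applied to independent generators of the whole group.

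\begin{theorem}\label{gap}
Let $G=N_0\geqslant N_1\geqslant\cdots\geqslant N_\ell=1$ be normal subgroups of a finite group $G$, with all factors $N_{i-1}/N_i$ abelian. Let $\tau\geqslant1$. Suppose that for each $i$ and each positive integer $r$, at most $e^{\tau r}$ nontrivial characters $\psi$ of $N_{i-1}/N_i$ have $\rho(\psi)\leqslant r$, where $\rho$ is computed in $G/N_i$. If $S$ consists of $k$ independent uniform elements of $G$, then
\begin{equation*}
\lambda(G,S)\leqslant4\Big(\frac\tau k\Big)^{c_\ell}
\end{equation*}
with probability at least $1-e^{-\tau}$.
\end{theorem}

\begin{proof}
Put $a_0=0$ and $a_\ell=8a_{\ell-1}+64$, so that $a_\ell=64(8^\ell-1)/7\leqslant1/c_\ell$. We prove by induction on $\ell$ that, for $0<\varepsilon\leqslant1/4$,
\begin{equation}\label{ind}
\varepsilon^{a_\ell}k\geqslant\tau\quad\Longrightarrow\quad\PP\big(\lambda(G,S)>\varepsilon\big)\leqslant\exp(-\varepsilon^{a_\ell}k).
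\end{equation}
This is enough. Take $\varepsilon=(\tau/k)^{c_\ell}$. If $\varepsilon>1/4$ the theorem is trivial, and otherwise \eqref{ind} applies.

For $\ell=0$ there is nothing to prove. Let $\ell\geqslant1$, $V=N_{\ell-1}$ and $H=G/V$. Put
\begin{equation*}
\delta=\varepsilon^8,\qquad z=\varepsilon^{a_\ell}k=\delta^{8+a_{\ell-1}}k\geqslant\tau,\qquad y=\frac{z}{16\,\delta^{7/2}}.
\end{equation*}
Split $S$ into $t=\lceil\delta^{-1/2}\rceil$ batches $S_1,\ldots,S_t$, each of size $q=\lfloor k/t\rfloor$ or $q+1$. Since $\delta\leqslant4^{-8}$ and $q\geqslant k\sqrt\delta/4$, we have
\begin{equation}\label{sizes}
q\geqslant\frac1\delta,\qquad\delta^{a_{\ell-1}}q\geqslant y,\qquad\frac{\delta^4q}{4}\geqslant y,\qquad y\geqslant\frac{5z}{\delta^2}\geqslant\tau.
\end{equation}
By the induction hypothesis, used for $H$ with $\delta$ in place of $\varepsilon$, all batches satisfy $\lambda(H,S_j)\leqslant\delta$ except with probability $te^{-y}$. Condition on the image of $S$ in $H$, and assume that this holds. The elements of $S$ are then independent and uniform in prescribed cosets of $V$.

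Fix $\psi\neq1$, and let $A_j$ be the restriction of $A_{S_j}$ to $W_\psi$. Let $U_j$ be the span of the right singular vectors of $A_j$ with singular values larger than $\sqrt{2\delta}$. This space depends on $S_j$ only. By Lemma \ref{few} its complex dimension is at most $\delta^{-2}$, so its unit sphere has a $\frac12$-net with at most $25^{1/\delta^2}$ points. For $i<j$, condition on $S_i$ and apply Lemma \ref{kill} to $S_j$ and to each point of the net of $U_i$. This gives
\begin{equation}\label{cross}
\big\|A_j|_{U_i}\big\|\leqslant8\sqrt\delta
\end{equation}
except with probability $25^{1/\delta^2}\exp(-\frac12\delta^4q\rho(\psi))$. By the hypothesis on characters and \eqref{sizes},
\begin{equation*}
\sum_{\psi\neq1}e^{-\delta^4q\rho(\psi)/2}\leqslant\sum_{r\geqslant1}e^{\tau r-2yr}\leqslant2e^{-y}.
\end{equation*}
Thus all the batches expand on $H$, and \eqref{cross} holds for all $\psi\neq1$ and all $i<j$, except with probability at most
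\begin{equation*}
\big(t+t^2\,25^{1/\delta^2}\big)e^{-y}\leqslant\exp\Big(\frac{4-5z}{\delta^2}\Big)\leqslant e^{-z}.
\end{equation*}

It remains to check that in this case $\lambda(G,S)\leqslant\varepsilon$. On the functions in $W_1$ with mean zero, $A_S$ has norm at most $\delta$. So let $\psi\neq1$, and let $P_i$ be the orthogonal projection of $W_\psi$ onto $U_i$. For $i<j$ we have
\begin{equation*}
\|A_jA_i^*\|\leqslant\|A_jP_i\|+\|(1-P_i)A_i^*\|\leqslant8\sqrt\delta+\sqrt{2\delta}\leqslant10\sqrt\delta.
\end{equation*}
Taking adjoints gives the same bound for $i>j$. We finish by almost orthogonality, in the manner of Cotlar and Stein. Let $w_j=|S_j|/k\leqslant2\sqrt\delta$, and define $T:W_\psi\to W_\psi^{\,t}$ by $Tf=(\sqrt{w_j}A_jf)_j$. Then
\begin{equation*}
\|A_Sf\|\leqslant\sum_jw_j\|A_jf\|\leqslant\|Tf\|.
\end{equation*}
The operator $TT^*$ is the block matrix $(\sqrt{w_iw_j}A_iA_j^*)$. Its diagonal part has norm at most $2\sqrt\delta$. Its off-diagonal part has norm at most $10\sqrt\delta$, because $\sum_jw_j=1$. Hence
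\begin{equation*}
\big\|A_S|_{W_\psi}\big\|^2\leqslant12\sqrt\delta=12\varepsilon^4\leqslant\varepsilon^2,
\end{equation*}
and \eqref{ind} is proved.
\end{proof}

In the opposite direction, a large abelian section produces large independent sets. The proof combines Dirichlet's pigeonhole argument with one observation: multiplying all the generators by the same random element does not change their distribution. Below, $\|\cdot\|$ applied to a point of $\mathbb{T}$ denotes its distance from $0$.

\begin{theorem}\label{lonely}
Let $K$ be a normal subgroup of index $h$ in a finite group $G$, and let $K'$ be its commutator subgroup. Then
\begin{equation*}
\chi_f(G,k)\leqslant72\qquad\text{and}\qquad\chi(G,k)\leqslant12(6\log h+1)
\end{equation*}
with probability at least $1-16h\cdot12^{kh}/|K/K'|$.
\end{theorem}

\begin{proof}
We shall construct sets $I$ with $I\cap Is_i=\emptyset$ for all $i$. This property and the density of $I$ are preserved on pulling back from $G/K'$ to $G$. So we may assume that $V=K$ is abelian.

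Generate $S$ by $s_i=wr_i$, where $w$ is uniform in $V$, the $r_i$ are uniform in $G$, and all are independent. Fix a set $T$ of coset representatives of $V$. For $x=vt$ with $v\in V$ and $t\in T$, put $\nu(x)=v$. Then
\begin{equation}\label{step}
\nu(xs_i)=\nu(x)\cdot twt^{-1}\cdot\nu(tr_i).
\end{equation}
Let $\Lambda$ be the set of homomorphisms $\theta:V\to\mathbb{T}$ such that $\|\theta(\nu(tr_i))\|\leqslant1/12$ for all $t\in T$ and all $i$. Cut $\mathbb{T}^{kh}$ into $12^{kh}$ equal boxes and take differences of homomorphisms that fall into the most popular box. This shows that $|\Lambda|\geqslant|V|/12^{kh}$.

The set $\Lambda$ does not depend on $w$. By orthogonality of characters, for each $t\in T$,
\begin{equation*}
\E_w\Big|\frac1{|\Lambda|}\sum_{\theta\in\Lambda}e^{2\pi i\theta(twt^{-1})}\Big|^2=\frac1{|\Lambda|}.
\end{equation*}
So, except with probability $16h/|\Lambda|$, the mean of $\cos2\pi\theta(twt^{-1})$ over $\theta\in\Lambda$ is at most $1/4$ for every $t$. Assume this, and put
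\begin{equation*}
T_\theta=\{t\in T:\|\theta(twt^{-1})\|\geqslant1/6\}.
\end{equation*}
If $t\in T_\theta$ for a proportion $\beta$ of the elements $\theta\in\Lambda$, then $\frac12(1-\beta)-\beta\leqslant\frac14$. Hence $\beta\geqslant1/6$ for every $t$.

Divide $\mathbb{T}$ into twelve equal half-open arcs. For $\theta\in\Lambda$ and an arc $J$ let
\begin{equation*}
I(\theta,J)=\{vt:t\in T_\theta,\ \theta(v)\in J\}.
\end{equation*}
If $x\in I(\theta,J)$, then \eqref{step} shows that $\theta(\nu(xs_i))$ is at distance at least $\frac16-\frac1{12}=\frac1{12}$ from $\theta(\nu(x))$. So $xs_i\notin I(\theta,J)$. A random one of these sets contains any given vertex with probability at least $1/72$, which proves the first bound. Finally, choosing greedily, we can cover $T$ by at most $6\log h+1$ of the sets $T_\theta$. This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
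(i) Put $m=\frac1{10}\log_{(\ell)}N\geqslant k$, and let $h_i$ be the index of the $i$th derived subgroup $G^{(i)}$. Thus $h_0=1$ and $h_\ell=N$. We claim that $h_{i+1}/h_i\geqslant e^{4mh_i}$ for some $i<\ell$. Otherwise the numbers $y_i=10mh_i$ satisfy
\begin{equation*}
y_{i+1}<y_ie^{0.4y_i}\leqslant e^{y_i}.
\end{equation*}
Since $y_0=\log_{(\ell)}N$, this gives $y_\ell<N$, whereas $y_\ell=10mN$. This proves the claim.

Apply Theorem \ref{lonely} with $K=G^{(i)}$ and $h=h_i$. As $\log12<2.5$, the probability of failure is at most $16he^{-1.5mh}\leqslant16e^{-m}$, which tends to $0$.

(ii) We use iterated wreath products, in the spirit of \cite{MW}. Let $K_i=\F_4$ for odd $i$ and $K_i=\F_3$ for even $i$. Given $n\geqslant1$, put $G_0=1$ and $G_1=V_1=K_1^{\,n}$. Suppose that $G_i=V_i\rtimes G_{i-1}$ has been defined. This group acts on the set $V_i$ by affine maps. Let $V_{i+1}$ be the space of all functions $V_i\to K_{i+1}$, on which $G_i$ acts by permuting coordinates, and let
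\begin{equation*}
G_{i+1}=V_{i+1}\rtimes G_i.
\end{equation*}
The kernels of the maps $G_\ell\to G_i$ form a normal series with abelian factors $V_1,\ldots,V_\ell$. So $G_\ell$ has derived length at most $\ell$. Moreover $|V_1|=4^n$ and $\log|V_{i+1}|\geqslant|V_i|$. Hence the order $N$ of $G_\ell$ satisfies
\begin{equation}\label{order}
\log_{(\ell)}N\geqslant n\log4.
\end{equation}

Let $p$ be the characteristic of $K_i$. The characters of $V_i$ are
\begin{equation*}
\psi_c(v)=\exp\big(2\pi\sqrt{-1}\,\Tr(c\cdot v)/p\big),\qquad c\in V_i,
\end{equation*}
where $\Tr$ is the trace from $K_i$ to $\F_p$. The dot product is invariant under $G_{i-1}$, so the conjugates of $\psi_c$ are the characters $\psi_{gc}$ with $g\in G_{i-1}$. Let $\rk c$ be the dimension over $K_i$ of the span of the orbit $G_{i-1}c$. Linearly independent vectors give dissociated characters, so $\rho(\psi_c)\geqslant\rk c$ for $c\neq0$. We show by induction on $i$ that
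\begin{equation}\label{count}
\#\{c\in V_i:\rk c\leqslant r\}\leqslant e^{\tau_ir}\quad\text{for all }r\geqslant1,\qquad\text{where }\tau_i=2n+3i.
\end{equation}

For $i=1$ this follows from $|V_1|=4^n$. Assume it for $i$. The field $K_{i+1}$ contains a primitive $p$th root of unity $\zeta$. The functions
\begin{equation*}
e_c(x)=\zeta^{\Tr(c\cdot x)},\qquad c\in V_i,
\end{equation*}
are distinct characters with values in $K_{i+1}$, and so form a basis of $V_{i+1}$. They are eigenvectors of the translations, with distinct eigencharacters, and an element $g\in G_{i-1}$ sends $e_c$ to $e_{gc}$. It follows that every $G_i$-invariant subspace of $V_{i+1}$ is spanned by $\{e_c:c\in\Omega\}$, where $\Omega$ is a union of $G_{i-1}$-orbits.

An orbit of size $j$ consists of vectors of rank at most $j$, so there are at most $e^{\tau_ij}$ such orbits. An integer $d\geqslant1$ has $2^{d-1}$ representations as an ordered sum of positive integers. Hence there are at most $2^{d-1}e^{\tau_id}$ invariant subspaces of dimension $d$, and each has at most $4^d$ elements. The number of vectors of rank at most $r$ in $V_{i+1}$ is therefore at most
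\begin{equation*}
1+\sum_{d=1}^r2^{d-1}4^de^{\tau_id}\leqslant8^re^{\tau_ir}\leqslant e^{\tau_{i+1}r}.
\end{equation*}
This proves \eqref{count}.

Thus Theorem \ref{gap} applies to $G_\ell$ with $\tau=2n+3\ell$. By \eqref{order}, $\tau\leqslant5\ell\log_{(\ell)}N$. Since $(5\ell)^{c_\ell}\leqslant2$, we get
\begin{equation}\label{final}
\lambda(G_\ell,S)\leqslant8\left(\frac{\log_{(\ell)}N}{k}\right)^{c_\ell}
\end{equation}
with probability at least $1-e^{-2n}$. For $k\leqslant\sqrt N$, the probability that some $s_i$ is the identity is at most $N^{-1/2}$. It remains to apply (F1) and let $n\to\infty$.
\end{proof}

\section{Expander graphs}

The adjacency operator of the undirected Cayley graph, normalized and with multiplicities, is $(A_S+A_S^*)/2$. So its nontrivial eigenvalues are at most $\lambda(G,S)$ in absolute value. By \eqref{final}, a constant multiple of $\log_{(\ell)}N$ random elements turns $G_\ell$ into an expander. This matches the lower bound of Lubotzky and Weiss \cite{LW} for arbitrary generating sets, up to a factor depending on $\ell$.

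If the derived length is allowed to grow, the number of generators can be made smaller than any fixed iterated logarithm. Let $\log^*N$ be the least $j$ with $\log_{(j)}N\leqslant1$.

\begin{corollary}\label{star}
There is a sequence of solvable groups $G$ of order $N\to\infty$ such that, with $k=\lceil\exp\exp(3\log^*N)\rceil$ random generators, $\lambda(G,S)\to0$ and $\chi(G,k)\to\infty$ in probability.
\end{corollary}

\begin{proof}
Take the groups $G_\ell$ with $n=1$, and let $\ell\to\infty$. By \eqref{order} we have $\log^*N\geqslant\ell$. Theorem \ref{gap} with $\tau=2+3\ell$ shows that, with probability at least $1-e^{-3\ell}$,
\begin{equation*}
\lambda(G_\ell,S)\leqslant8\exp\big(-e^{3\ell}/8^{\ell+2}\big).
\end{equation*}
This tends to $0$ because $e^3>8$. Since $k=o(N)$, the statement about $\chi$ follows from (F1).
\end{proof}

Conjecture \ref{conj} cannot be saved by restricting it to nilpotent groups either.

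\begin{corollary}
There is a sequence of metabelian $2$-groups $G$ of order $N\to\infty$ such that, for any $k\leqslant\sqrt N$, we have $\chi(G,k)\geqslant\frac18(k/\sqrt{\log N})^{c_2}$ with probability tending to $1$.
\end{corollary}

\begin{proof}
Let $Q$ be the space of functions $\F_2^n\to\F_2$ given by polynomials of degree at most $2$. The group $\F_2^n$ acts on $Q$ by translations, and hence on the dual space $V$. Put $G=V\rtimes\F_2^n$, so that $N\geqslant2^{n^2/2}$.

The characters of $V$ correspond to the polynomials $c\in Q$, and conjugation corresponds to translation. Let
\begin{equation*}
B(x,y)=c(x+y)+c(x)+c(y)+c(0)
\end{equation*}
be the alternating form of $c$. The span of the translates of $c$ contains, for each $y$, an affine function with linear part $B(\cdot,y)$. So $\rho$ is at least the rank of $B$. A form of rank at most $r$ is a sum of $\lfloor r/2\rfloor$ wedge products of linear forms, so there are at most $2^{rn}$ such forms. Each comes from $2^{n+1}$ polynomials. Therefore Theorem \ref{gap} applies with $\ell=2$ and $\tau=3n\leqslant6\sqrt{\log N}$, and we conclude by (F1).
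\end{proof}

Two questions remain open. First, part (i) of Theorem \ref{main} bounds the fractional chromatic number. For the chromatic number itself, Theorem \ref{lonely} loses a factor of order $\log h$. We do not know whether this loss can be avoided, even for the groups of maps $x\mapsto ax+b$ of $\F_q^m$, where $a$ is a nonzero scalar and $m$ is very large. Second, we do not know whether the number of generators in Corollary \ref{star} can be made to grow arbitrarily slowly with $N$. By part (i), a family of groups with $\lambda(G,S)\to0$ for every $k\to\infty$ must have unbounded derived length.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The chromatic number of random Cayley graphs, \emph{European J. Combin.} 34 (2013), 1232--1243.

\bibitem{ALW} N. Alon, A. Lubotzky, A. Wigderson, Semi-direct product in groups and zig-zag product in graphs: connections and applications, \emph{Proc. 42nd IEEE Symposium on Foundations of Computer Science} (2001), 630--637.

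\bibitem{AR} N. Alon, Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} 5 (1994), 271--284.

\bibitem{AKKSTV} S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, N. Vishnoi, Unique games on expanding constraint graphs are easy, \emph{Proc. 40th ACM Symposium on Theory of Computing} (2008), 21--28.

\bibitem{BE} M. Beck, S. Everett, Lonely runner relations, arXiv:2609.06259 (2026).

\bibitem{Cusick} T. W. Cusick, View-obstruction problems, \emph{Aequationes Math.} 9 (1973), 165--170.

\bibitem{Cz} S. Czerwi\'nski, Random runners are very lonely, \emph{J. Combin. Theory Ser. A} 119 (2012), 1194--1199.

\bibitem{LW} A. Lubotzky, B. Weiss, Groups and expanders, in: \emph{Expanding Graphs}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 10, Amer. Math. Soc., 1993, 95--109.

\bibitem{MW} R. Meshulam, A. Wigderson, Expanders in group algebras, \emph{Combinatorica} 24 (2004), 659--680.

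\bibitem{PS} G. Perarnau, O. Serra, The Lonely Runner Conjecture turns 60, \emph{Computer Science Review} (2025), Article 100798.

\bibitem{Rudin} W. Rudin, Trigonometric series with gaps, \emph{J. Math. Mech.} 9 (1960), 203--227.

\bibitem{Tung} N. Tung, Coloring sparse random Cayley graphs, arXiv:2606.23762 (2026).

\bibitem{Wills} J. M. Wills, Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen, \emph{Monatsh. Math.} 71 (1967), 263--269.

\end{thebibliography}

\end{document}
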